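# Compressible Navier–Stokes approximation of the Boltzmann equation for large flows in arbitrary smooth bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wu justified the compressible Navier–Stokes approximation of the hard-sphere Boltzmann equation with specular reflection for flows of amplitude $O(\varepsilon^{3/2})$, where $\varepsilon$ is the Knudsen number. We remove the smallness assumption. The approximation holds along any smooth Euler flow in any smooth bounded domain of $\mathbb R^3$, with $L^2$ error $O(\varepsilon^{7/4})$, and this rate is optimal. We also allow Maxwell reflection with accommodation coefficient $O(\varepsilon)$. This proves the nonlinear slip and temperature-jump conditions that Jiang and Wu derived formally in the critical case.

## 1. Introduction

### 1.1. The equations

Let $\Omega\subset\mathbb R^3$ be a bounded $C^\infty$ domain, not necessarily convex, with outer normal $n$. Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(x,\partial\Omega)$ near the boundary. Put
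$$e=\nabla d,\qquad h=\sqrt\varepsilon,\qquad D=\partial_t+v\cdot\nabla_x,\qquad \mathcal O=(0,T)\times\Omega .$$
The hard-sphere Boltzmann equation is
$$DF=\varepsilon^{-1}Q(F,F),\tag{1.1}$$
$$Q(F,H)=\tfrac14\int_{\mathbb R^3\times S^2}|v-v_*|\,(F'H'_*+H'F'_*-FH_*-HF_*)\,d\xi\,dv_*,$$
where $v',v_*'=\frac12(v+v_*\pm|v-v_*|\xi)$. We impose Maxwell reflection on a wall at rest with temperature $1$:
$$\mathcal BF:=F(v)-(1-\alpha)F(Rv)-\alpha M_w(v)\int_{v'\cdot n>0}F(v')\,v'\!\cdot n\,dv'=0\qquad(v\cdot n<0).\tag{1.2}$$
Here $Rv=v-2(v\cdot n)n$, $M_w=(2\pi)^{-1}e^{-|v|^2/2}$ and $\alpha=\chi\varepsilon$. Specular reflection is the case $\chi=0$.

For $U=(\rho,u,\theta)$ put $p=\rho\theta$, $V=(v-u)/\sqrt\theta$ and $M=M[U]=\rho(2\pi\theta)^{-3/2}e^{-|V|^2/2}$. Let $\mathcal P$ be the orthogonal projection in $L^2(M^{-1}dv)$ onto $\operatorname{span}\{1,v,|v|^2\}M$. Let $\mathcal L=-2Q(M,\cdot)$, which is invertible on $\ker\mathcal P$. The first Chapman–Enskog term is
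$$G[U]=-\mathcal L^{-1}(I-\mathcal P)DM=-\frac M\rho\Big(a_1(|V|)\frac{V\cdot\sigma(u)V}{\sqrt\theta}+a_2(|V|)\frac{V\cdot\nabla\theta}{\theta}\Big),\tag{1.3}$$
with $\sigma(u)=\nabla u+\nabla u^T-\frac23(\operatorname{div}u)I$. Writing a dot for $\partial_t+u\cdot\nabla$, the Navier–Stokes system is
$$\begin{gathered}\dot\rho+\rho\operatorname{div}u=0,\qquad \rho\dot u+\nabla p=\varepsilon\operatorname{div}(\mu\sigma(u)),\\ \tfrac32\rho\dot\theta+p\operatorname{div}u=\varepsilon\operatorname{div}(\kappa\nabla\theta)+\tfrac\varepsilon2\mu|\sigma(u)|^2,\end{gathered}\tag{1.4}$$
where $\mu$ and $\kappa$ are positive multiples of $\sqrt\theta$. With $J=\rho\sqrt{\theta/2\pi}$, and a subscript $\tau$ for the tangential part, the boundary conditions are
$$u\cdot n=0,\qquad \mu(\sigma(u)n)_\tau=-\chi Ju,\qquad \kappa\,\partial_n\theta=-2\chi J\Big(\theta-1-\frac{|u|^2}4\Big).\tag{1.5}$$

### 1.2. Previous results

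Jiang and Wu [JW], following Aoki et al. [A], derived (1.5) formally. Their rigorous theorem concerns $\alpha=0$ and fluid data within $\lambda_0\varepsilon^{3/2}$ of $(1,0,1)$. It gives $F-M=O(\varepsilon^2)$ in $L^2$ and $O(\varepsilon)$ in $L^\infty$. For such data $\varepsilon G=O(\varepsilon^{5/2})$ in $L^2$, so the Navier–Stokes correction is smaller than the error bound.

Duan and Liu [DL] treated diffuse reflection and the no-slip system, globally in time, also for data that vanish with $\varepsilon$. Guo, Jung and Zhou [GJZ] treated all $\alpha\in[0,1]$ in general domains, in the incompressible regime of amplitude $O(\varepsilon)$. A temperature jump was justified for a steady one-dimensional flow in [DLYZ].

For amplitudes independent of $\varepsilon$, the compressible Euler limit is known in a half-space (Guo, Huang and Wang [GHW]; Jiang, Luo and Tang [JLT]) and in a two-dimensional disk (Huang, Ouyang and Wang [HOW]). I know of no such result in a general three-dimensional domain.

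### 1.3. The result

Fix $\chi_0\ge0$ and $k\ge3$. Fix a solution $U^0\in C^\infty(\overline{\mathcal O})$ of the Euler equations, that is, (1.4) with $\varepsilon=0$, such that $\rho^0,\theta^0>0$ and $u^0\cdot n=0$. If $\chi_0>0$, assume also that $\theta^0>\frac12$ on $[0,T]\times\partial\Omega$. No smallness is assumed. One special case will be singled out:

**(I)** Near $\partial\Omega$, the initial state $U^0(0)$ equals $(\bar\rho,0,1)$ with $\bar\rho$ constant.

Fix $\bar\theta>\max\theta^0$ and define
$$\bar M=e^{-|v|^2/(2\bar\theta)},\qquad \iota=e^{-\varepsilon^{-1/4}},\qquad \omega[U]=(M[U]+\iota\bar M)^{1/2}.$$
Thus $\omega$ is the usual weight $\sqrt M$, modified at very large velocities. Put
$$W=\langle v\rangle^{-k}\ \text{ if }\alpha=0,\qquad W=\langle v\rangle^{-k}\Big(\varepsilon+d+\frac{|v\cdot e|}{\langle v\rangle}\Big)^{-1/4}\ \text{ if }\alpha>0 .$$
We write $\|f\|_W=\operatorname{ess\,sup}|f|/W$, and $\|\cdot\|$ for the norm of $L^2(\Omega\times\mathbb R^3)$.

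**Theorem 1.** There are $\varepsilon_0,c_0,c,C>0$ such that the following holds for all $0<\varepsilon\le\varepsilon_0$ and $0\le\chi\le\chi_0$.

**(a)** Problem (1.4)–(1.5) has a strong solution $U^\varepsilon$ on $[0,T]$ with
$$|U^\varepsilon-U^0|\le Ch\langle d/h\rangle^{-1},\qquad |\nabla(u^\varepsilon,\theta^\varepsilon)|\le C.$$
In case (I), $U^\varepsilon(0)=U^0(0)$. Write $M^\varepsilon,G^\varepsilon,\omega^\varepsilon$ for the functions associated with $U^\varepsilon$.

**(b)** There is a Knudsen layer $F^K$, with $F^K(0)=0$ in case (I), such that
$$|F^K|\le C(\alpha+\varepsilon^2)e^{-cd/\varepsilon}\langle v\rangle^{-k}\omega^\varepsilon$$
and the following holds. Set
$$r=(F-M^\varepsilon-\varepsilon G^\varepsilon-F^K)/\omega^\varepsilon .$$
If $\delta_0:=\varepsilon^{-3/2}\|r(0)\|+\|r(0)\|_W\le c_0$, then (1.1)–(1.2) has a solution on $[0,T]$ with
$$\boxed{\ \sup_{t\le T}\|r(t)\|\le C\big(\|r(0)\|+\varepsilon^{7/4}\big),\qquad \|r\|_W\le C\big(\delta_0+\varepsilon^{1/4}\big).\ }$$
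It is unique among solutions bounded by a Gaussian, and it is nonnegative if $F(0)$ is.

**(c)** The datum $F(0)=(M^\varepsilon+\varepsilon G^\varepsilon+F^K)_+(0)$ satisfies $\delta_0\le c_0$. If $\alpha=0$ or (I) holds, it satisfies $\|r(0)\|\le C\varepsilon^{5/2}$. If $\alpha=0$, there is also a nonnegative datum for which $\sup_t\|r(t)\|\le C\varepsilon^{7/4}$ and $\|r\|_W\le C\varepsilon^{5/4}$.

**(d)** Fix $\chi$, and suppose that $U^0$ violates (1.5) somewhere on $[0,T]\times\partial\Omega$. Then there is $c_1>0$ such that, for small $\varepsilon$, every solution in (b) satisfies $\sup_t\|r(t)\|\ge c_1\varepsilon^{7/4}$.

Since $\|F^K/\omega^\varepsilon\|\le C(\alpha+\varepsilon^2)\sqrt\varepsilon$, the layer can be omitted from (b) when $\alpha\le\varepsilon^{5/4}$, in particular for specular reflection. An example for (d) with $\chi=0$ is a gas at rest at constant pressure with $\partial_n\theta^0\not\equiv0$.

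The theorem improves on [JW] in four ways.

1. The amplitude is arbitrary instead of $O(\varepsilon^{3/2})$.
2. The error is of smaller order than the Navier–Stokes correction, and its $L^2$ rate is sharp.
3. All accommodation coefficients $0\le\alpha\le\chi_0\varepsilon$ are covered, including the critical case with the term $|u|^2/4$.
4. The kinetic data may be perturbed by $c\,\varepsilon^{3/2}$ in $L^2$ rather than $c\,\varepsilon^2$, with no condition on derivatives or angular momentum.

It also gives the Euler limit $\|(F-M[U^0])/\omega^\varepsilon\|\le C\varepsilon^{3/4}$ in every smooth bounded domain, without the restriction $\max\theta^0<2\min\theta^0$ used in [GHW].

We do not treat $\alpha\gg\varepsilon$. Our fluid data are smoother than those of [JW] and, outside case (I), they contain a prepared viscous layer. The pointwise rate $\varepsilon^{5/4}$ is proved only for prepared kinetic data.

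**Method.** We use the $L^2$–$L^\infty$ method of Guo [G] and Guo–Jang–Jiang [GJJ], with the single-bounce observation of [GJZ]. In its usual form this method needs a remainder of size $O(\varepsilon^2)$ in $L^2$. We relax this to $c\,\varepsilon^{3/2}$ by a space-time $L^4$ estimate of the fluid part. A multiplier in the spirit of Lions and Perthame [LP] controls errors concentrated at the wall. One flat Knudsen layer then suffices. We cut it off near the grazing set, an idea also used in [OW].

Throughout, $\varepsilon$ is small and constants are independent of $\varepsilon$ and $\chi$.

## 2. The collision operator and the weights

Write $|f|_2$ for the $L^2_v$ norm, and $|f|_\pm=|\langle v\rangle^{\pm1/2}f|_2$. The symbol $\bar{\mathsf k}(v)$ denotes $C|v|^{-1}e^{-c|v|^2}$, with constants that may change. This function is in $L^1\cap L^2$, and its integral over a plane at distance $s$ from the origin is at most $Ce^{-cs^2}$.

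We recall the classical facts [CIP, G]. Let $L_0=\nu_0-K_0$ be the symmetrized linearized operator at $M_0=M[1,0,1]$, and let $P_0$ be the projection onto its kernel. Then $\nu_0\asymp\langle V\rangle$ is smooth with bounded derivatives, $L_0$ commutes with orthogonal transformations, and $\langle L_0f,f\rangle\ge c|(I-P_0)f|_+^2$. The explicit kernel $\mathsf k_0$ of $K_0$ satisfies, for $0\le q<1$,
$$|\mathsf k_0(V,V')|\,e^{\frac q4\left||V|^2-|V'|^2\right|}\le\bar{\mathsf k}(V-V'),\qquad |\nabla_V\mathsf k_0|\le\frac{\langle V\rangle\,\bar{\mathsf k}(V-V')}{|V-V'|}.\tag{2.1}$$
Consequently, for bounded $\phi\ge0$,
$$\phi\le e^{-q|V|^2/4}+\nu_0^{-1}\!\int|\mathsf k_0|\phi\,dV'\quad\Longrightarrow\quad\phi\le C(1+\sup\phi)\,e^{-q|V|^2/4}.\tag{2.2}$$
To see this, multiply by $\min(e^{q|V|^2/4},A)$, absorb the integral term for large $|V|$, and let $A\to\infty$.

Let $\mathcal S$ be the class of smooth functions whose derivatives of all orders are $O(e^{-q|V|^2/4})$ for every $q<1$. It is preserved by $M_0^{-1/2}Q(M_0^{1/2}\cdot,M_0^{1/2}\cdot)$, by the Leibniz rule for $Q$. It is also preserved by $L_0^{-1}(I-P_0)$. Here (2.2) gives the decay, the gradient bound in (2.1) gains a derivative, and the Leibniz rule allows iteration.

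In the rest of this section and in Section 3, $U$ is any field satisfying, for a fixed $C_0$,
$$\begin{gathered}\|U\|_{C^1(\overline{\mathcal O})}\le C_0,\qquad \rho,\ \theta,\ \bar\theta-\theta\ge C_0^{-1},\qquad u\cdot n=0,\\ \theta\ge\tfrac12+C_0^{-1}\ \text{ on }\partial\Omega\ \text{ if }\alpha>0 .\end{gathered}\tag{2.3}$$
On the boundary, $\omega=\omega[U]$ and $W$ are invariant under $R$, and $M_w/\sqrt M\le Ce^{-c|v|^2}$ if $\alpha>0$. Let $\hat e(x)$ be a unit vector field, not necessarily continuous, equal to $e$ near $\partial\Omega$. Then
$$c\langle v\rangle^{-k}\le W\le C\langle v\rangle^{-k+1/4}|v\cdot\hat e|^{-1/4},\qquad |W|_+\le C .\tag{2.4}$$
Let $P$ be the $L^2_v$ projection onto $\operatorname{span}\{1,v,|v|^2\}\sqrt M$, and $f^\perp=f-Pf$. Define
$$\lambda=D\log\omega,\qquad L_\omega f=\omega^{-1}\mathcal L(\omega f)=\nu f-K_\omega f,\qquad\Gamma(f,g)=\omega^{-1}Q(\omega f,\omega g).$$

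**Lemma 2.**

1. $|\lambda|\le C\min(\langle v\rangle^3,\varepsilon^{-1/4}\langle v\rangle)$. Also $\omega[U]\asymp\omega[U']$ if $|U-U'|\le Ch$.
2. The kernel of $K_\omega$ is bounded by $\bar{\mathsf k}(v-v')$, and
$$\langle L_\omega f,f\rangle\ge c|f^\perp|_+^2-C\varepsilon^2|f|_2^2,\qquad |L_\omega f|_-\le C|f^\perp|_++C\varepsilon^2|f|_2 .$$
3. We have
$$|\Gamma(f,g)|_-\le C|f|_+|g|_+,\qquad |P\Gamma(f,g)|_2\le C\varepsilon^2|f|_+|g|_+,$$
$$\|\langle v\rangle^{-1}\Gamma(f,g)\|_W\le C\|f\|_W\|g\|_W.$$

*Proof.* Put $\varphi=\sqrt M/\omega=(1+\iota\bar M/M)^{-1/2}$.

(1) We have $\partial_U\log\omega=\frac12\varphi^2\partial_U\log M$ and $|\partial_U\log M|\le C\langle v\rangle^2$. Also $\varphi^2\le\min(1,C\iota^{-1}e^{-c|v|^2})$, so $\varphi^2\langle v\rangle^2\le C\varepsilon^{-1/4}$. Both claims follow.

(2) We have $L_\omega=\varphi L\varphi^{-1}$, where $L=\nu-K=\rho\sqrt\theta\,L_0$ acts in the variable $V$. With $q=1-\theta/\bar\theta$, the function $\log(\bar M/M)-q|V|^2/2$ is affine in $V$. Hence
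$$\varphi(v)/\varphi(v')\le\exp\big(\tfrac q4\big||V|^2-|V'|^2\big|+C|V-V'|\big),$$
and (2.1) bounds the kernel.

Let $A=\varepsilon^{-1/10}$. For $|v|\le2A$ we have $1-\varphi=O(\varepsilon^2)$. For $|v-v'|\ge A$ the Gaussian factor of the kernel is $O(\varepsilon^2)$. So the kernel of $K_\omega-K$ is at most $\bar{\mathsf k}(v-v')(\varepsilon^2+1_{|v|>A}1_{|v'|>A})$. Since
$$|1_{|v|>A}f|_2\le A^{-1/2}|f^\perp|_++C\varepsilon^2|f|_2,$$
both inequalities follow from those for $L$.

(3) The identities $M'M'_*=MM_*$ and $\bar M'\bar M'_*=\bar M\bar M_*$, together with $M\le C\bar M$, give $\omega'\omega'_*\le C\omega\bar M_*^{1/2}$. The first bound follows from Cauchy–Schwarz and the pre/post-collisional change of variables. The second holds because $\Gamma$ is orthogonal to $\{1,v,|v|^2\}\omega$ and $|\omega-\sqrt M|\le(\iota\bar M)^{1/2}$.

For the third, the loss term is immediate. For the gain term, (2.4) gives
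$$W'W'_*\le C\langle v\rangle^{-k}(\langle v\rangle\langle v_*\rangle)^{1/2}\big(|v'\cdot\hat e|^{-1/2}+|v_*'\cdot\hat e|^{-1/2}\big).$$
The last bracket has integral at most $C|v-v_*|^{-1/2}$ over $S^2$. The gain term is therefore at most $C\langle v\rangle^{1-k}\|f\|_W\|g\|_W$. ∎

## 3. Stability of approximate solutions

Consider the linear problem
$$\begin{gathered}Df+\lambda f+\varepsilon^{-1}L_\omega f=S,\qquad f(0)=f_0,\\ f(v)=(1-\alpha)f(Rv)+\alpha\frac{M_w}\omega j[f]+g\quad(v\cdot n<0),\qquad j[f]=\int_{v\cdot n>0}\omega f\,v\cdot n\,dv.\end{gathered}\tag{3.1}$$
Let $\|\cdot\|_T$ be the norm of $L^2(\mathcal O\times\mathbb R^3)$, and let $\varsigma=1+h^{-1/2}(1+d/\varepsilon)^{-1}$. We measure the data $(f_0,S,g)$ by
$$\begin{aligned}\mathcal E&=\|f_0\|+h\|\langle v\rangle^{-1/2}S\|_T+\|\varsigma^{-1}PS\|_T+h^{-1/2}\|\langle v\rangle g\|_{L^2(dt\,dS_x\,dv)},\\ \mathcal N&=\|f_0\|_W+\varepsilon\|\langle v\rangle^{-1}S\|_W+\alpha^{-1}\|g\|_W,\\ \mathcal X&=\mathcal N+\varepsilon^{-3/2}\mathcal E.\end{aligned}$$
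If $\alpha=0$, we require $g=0$ and omit its terms.

For fixed $\varepsilon$, solvability of (3.1) with $\|f\|_W<\infty$ is standard. With $K_\omega f$ and $j[f]$ regarded as given, one integrates along characteristics. If $\alpha=0$, one first multiplies the reflected term by a factor less than $1$ and passes to the limit. The resulting iteration converges on short time intervals. There the contribution of $K_\omega$ is small, and boundary sources affect $j$ only through nearly grazing or very large velocities. These solutions have traces and satisfy Green's formula [M].

**Proposition 3.** The solution of (3.1) satisfies
$$\sup_t\|f(t)\|+h^{-1}\|\langle v\rangle^{1/2}f^\perp\|_T\le C\mathcal E,\tag{3.2}$$
$$\|f\|_W\le C\mathcal X,\tag{3.3}$$
$$\big\|\,|f|_+\big\|_{L^4(\mathcal O)}^2\le Ch\,\mathcal E\mathcal X.\tag{3.4}$$

*Proof of (3.2).* Multiply the equation by $\mathfrak af$, where
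$$\mathfrak a=1-h\Big(2-\frac1{1+d/\varepsilon}\Big)\frac{v\cdot e}{\langle v\rangle^2}=1+O(h\langle v\rangle^{-1}).$$
Green's formula gives
$$2\!\int\!\mathfrak afDf=\frac d{dt}\int\!\mathfrak af^2+\int_{\partial\Omega\times\mathbb R^3}\!f^2\,v\cdot n+hB^2+\mathcal D+O(h\|f\|^2),$$
where
$$B^2=\int_{\partial\Omega\times\mathbb R^3}\frac{(v\cdot n)^2}{\langle v\rangle^2}f^2,\qquad\mathcal D=\frac1h\int_{\Omega\times\mathbb R^3}\frac{(v\cdot e)^2f^2}{\langle v\rangle^2(1+d/\varepsilon)^2}.$$
Put $g'=\alpha M_wj[f]/\omega+g$, and let $\|\cdot\|_\partial$ be the $L^2(dS_x\,dv)$ norm. Then $\|\langle v\rangle g'\|_\partial\le C\alpha B+\|\langle v\rangle g\|_\partial$. For incoming $v$ we have $f(v)^2-f(Rv)^2\le2|f(Rv)g'|+|g'|^2$. Since $\alpha\ll h$,
$$-\int_{\partial\Omega\times\mathbb R^3}f^2\,v\cdot n\le\tfrac h2B^2+Ch^{-1}\|\langle v\rangle g\|_\partial^2 .$$

Write $\|f^\perp\|_+=\|\langle v\rangle^{1/2}f^\perp\|$. Lemma 2 gives
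$$\int\mathfrak af(\lambda f+\varepsilon^{-1}L_\omega f)\ge\Big(\frac c\varepsilon-C\varepsilon^{-1/4}\Big)\|f^\perp\|_+^2-\frac Ch\|f\|\|f^\perp\|_+-C\|f\|^2 .$$
Near the boundary $|e|=1$, and all norms on the five-dimensional range of $P$ are equivalent. Hence
$$\|\varsigma Pf\|^2\le C\big(\mathcal D+\|f\|^2+h^{-1}\|f^\perp\|^2\big).$$
Finally,
$$\Big|\int\mathfrak afS\Big|\le\|\varsigma Pf\|\,\|\varsigma^{-1}PS\|+C\big(\|f^\perp\|_++h\|f\|\big)\|\langle v\rangle^{-1/2}S\| .$$
The inequalities of Young and Gronwall now give (3.2).

*Proof of (3.3).* Replace $\varepsilon$ by $\Lambda\varepsilon$ in the definition of $W$, which gives an equivalent weight. For large fixed $\Lambda$ we have $|D\log W|\le\nu/(4\varepsilon)$. Thus $\tilde f=f/W$ solves
$$D\tilde f+\tilde\nu\tilde f=(\varepsilon^{-1}K_\omega f+S)/W,\qquad\tilde\nu\ge c\langle v\rangle/\varepsilon .$$
Put $\mathcal A=\sup\langle v\rangle^{k-1}|K_\omega f|$ and $\mathcal J=\sup|j[f]|$. The incoming value of $\tilde f$ is a convex combination of $\tilde f(Rv)$ and a number bounded by $C(\mathcal J+\mathcal N)$. By the maximum principle,
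$$\|f\|_W\le C(\mathcal N+\mathcal A+\mathcal J).\tag{3.5}$$

Fix a large $A$. Call $v$ *good at $x$* if $|v|<A$ and $|v\cdot\hat e(x)|>1/A$. Let $(X_s,V_s)$ be the backward specular trajectory from $(x,v)$. During the time $A\varepsilon$, the vector $e(X_s)$ changes by $O(A^2\varepsilon)$. So for small $\varepsilon$ a good trajectory is reflected at most once in that time, and not at all if it starts from an outgoing boundary point. For good $v$, Duhamel's formula gives
$$|\tilde f|\le C\mathcal N+C(e^{-cA}+\alpha)\|f\|_W+\frac C\varepsilon\int_0^{\min(t,A\varepsilon)}\!e^{-c\langle v\rangle s/\varepsilon}\langle v\rangle^k|K_\omega f|(t-s,X_s,V_s)\,ds,\tag{3.6}$$
with $C$ independent of $A$. The last term is at most $C\mathcal A$. Splitting $j[f]$ into good and other velocities, we get
$$\mathcal J\le C(\mathcal N+\mathcal A)+C(A^{-3/4}+\alpha)\|f\|_W.\tag{3.7}$$

Next fix $\delta>0$. We claim that for small $\varepsilon$, for $\delta\varepsilon\le s\le A\varepsilon$ and for $H\ge0$,
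$$\int_{\rm good}H(X_s(x,v))\,dv\le Cs^{-3}\int_\Omega H.\tag{3.8}$$
Without a reflection $X_s=x-sv$, and the bound is clear. If a reflection occurs, then $d(x)\le A^2\varepsilon$ and $v$ lies in the convex set $\{|v|<A,\ v\cdot e(x)>1/A\}$. On this set, the implicit function theorem shows that the hitting time is $d(x)/(v\cdot e(x))+O_A(\varepsilon^2)$ in $C^1_v$. Hence, also in $C_v^1$,
$$X_s=x-2d(x)e(x)-s\big(v-2(v\cdot e(x))e(x)\big)+O_A(\varepsilon^2).$$
So $X_s/s$ is $C^1$-close to an isometry on a convex set. It is therefore injective, with Jacobian at least $\frac12$. This proves (3.8).

By (2.4),
$$\langle v\rangle^{k-1}|K_\omega f(v)|\le\int\bar{\mathsf k}(v-v')\langle v'\rangle^{-3/4}|v'\cdot\hat e|^{-1/4}|\tilde f(v')|\,dv' .$$
The kernel here has bounded integral. Its integral over the velocities that are not good is $O(A^{-3/4})$, and its $L^2$ norm over the good ones is $O_A(1)$.

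Insert (3.6) for good $v'$. The times $s\le\delta\varepsilon$ contribute at most $C_A\delta\|f\|_W$. For the other times use $|K_\omega f|\le C|f|_2$, Cauchy–Schwarz in $v'$, and (3.8). The result is
$$\mathcal A\le C\mathcal N+(CA^{-3/4}+C\alpha+C_A\delta)\|f\|_W+C_{A,\delta}\,\varepsilon^{-3/2}\sup_t\|f(t)\| .$$
Choose $A$, then $\delta$, then $\varepsilon$. With (3.2), (3.5) and (3.7), this proves (3.3).

*Proof of (3.4).* The function $|f^\perp|_+$ is $O(h\mathcal E)$ in $L^2(\mathcal O)$ and $O(\mathcal X)$ in $L^\infty$, so it satisfies (3.4). It remains to treat $\mathbf m=(a,b,c)$, defined by $Pf=(a+b\cdot v+c|v|^2)\sqrt M$.

The equation gives
$$D(a+b\cdot v+c|v|^2)=-D(M^{-1/2}f^\perp)+fDM^{-1/2}+M^{-1/2}(S-\lambda f-\varepsilon^{-1}L_\omega f).$$
The left side is a polynomial in $v$, with coefficients
$$\mathbb A\mathbf m=(\partial_ta,\ \ \partial_tb+\nabla a,\ \ \partial_tc\,I+\operatorname{sym}\nabla b,\ \ \nabla c).$$
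Test against functions in $C_c^\infty(|v|<1)$ dual to the monomials. By (3.2) and Lemma 2,
$$\mathbb A\mathbf m=\operatorname{div}_{t,x}H_1+H_0,\qquad\|H_1\|_{L^2(\mathcal O)}\le Ch\mathcal E,\qquad\|H_0\|_{L^2(\mathcal O)}\le Ch^{-1}\mathcal E.\tag{3.9}$$

Every third derivative of $\mathbf m$ in $(t,x)$ is a constant linear combination of second derivatives of $\mathbb A\mathbf m$. Indeed, modulo derivatives of $\mathbb A\mathbf m$:

- $\nabla c\equiv0$ and $\partial_ta\equiv0$, so $\partial_t^2b\equiv0$;
- $\nabla^2b\equiv0$, since it is a combination of the entries of $\nabla\operatorname{sym}\nabla b\equiv-\nabla\partial_tc\,I$;
- $\nabla^3a\equiv-\partial_t\nabla^2b\equiv0$ and $\partial_t^3c\equiv-\partial_t^2\partial_1b_1\equiv0$.

The cylinder $\mathcal O$ has the cone property. So it is a finite union of sets $\mathcal O'$, for each of which there are a closed cube $\mathsf B\subset\mathbb R^4$ and $\ell_0>0$ with $X+\ell\mathsf B\subset\mathcal O$ for all $X\in\mathcal O'$ and $0<\ell\le\ell_0$. Choose $\phi\in C_c^\infty(\operatorname{int}\mathsf B)$ with $\int\phi\,\mathsf p=\mathsf p(0)$ for all polynomials $\mathsf p$ of degree at most $2$. On $\mathcal O'$ define
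$$\mathbf m_\ell(X)=\int\phi(Y)\,\mathbf m(X+\ell Y)\,dY .$$
Then $\ell\partial_\ell\mathbf m_\ell$ is the same average with kernel $-\operatorname{div}(Y\phi)$. This kernel annihilates polynomials of degree at most $2$, so it is a sum of third derivatives of test functions supported in $\mathsf B$. Integrating by parts and using (3.9), we find a matrix-valued test function $\Psi$, supported in $\mathsf B$, such that
$$\ell\partial_\ell\mathbf m_\ell(X)=\ell\int\Psi(Y)H_0(X+\ell Y)\,dY-\int\nabla\Psi(Y)\cdot H_1(X+\ell Y)\,dY.\tag{3.10}$$
For $\varepsilon\le\ell\le\ell_0$ it follows that, on $\mathcal O'$,
$$\|\ell\partial_\ell\mathbf m_\ell\|_{L^2}\le C\ell h^{-1}\mathcal E,\qquad\|\mathbf m_\ell\|_{L^\infty}+\|\ell\partial_\ell\mathbf m_\ell\|_{L^\infty}\le C\ell^{-3/2}\mathcal E .$$
The second bound uses only $\sup_t\|\mathbf m(t)\|_{L^2}\le C\mathcal E$. By interpolation,
$$\|\mathbf m_\varepsilon\|_{L^4}\le C\mathcal E+C\mathcal Eh^{-1/2}\int_\varepsilon^{\ell_0}\ell^{-1/4}\frac{d\ell}\ell\le Ch^{-1}\mathcal E .$$

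Now extend $H_0,H_1$ by zero and integrate (3.10) against $d\ell/\ell$ over $(0,\varepsilon)$. The operator acting on $H_1$ is a bounded Fourier multiplier, because $|\widehat{\nabla\Psi}(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. Thus $\|\mathbf m-\mathbf m_\varepsilon\|_{L^2}\le Ch\mathcal E$. Also $\|\mathbf m-\mathbf m_\varepsilon\|_{L^\infty}\le C\mathcal X$ by (3.3). Therefore
$$\|\mathbf m\|_{L^4}^2\le C(h\mathcal E\mathcal X+h^{-2}\mathcal E^2)\le Ch\mathcal E\mathcal X.\qquad∎$$

**Theorem 4.** Assume (2.3). Let $F_a$ be locally Lipschitz, with $|F_a-M|\le C_0\varepsilon\langle v\rangle^{-k}\omega$. Let $\mathcal E_a,\mathcal X_a$ be the norms of the data
$$f_0=\frac{F(0)-F_a(0)}\omega,\qquad S_a=-\frac{DF_a-\varepsilon^{-1}Q(F_a,F_a)}\omega,\qquad g_a=-\frac{\mathcal BF_a}\omega .$$
If $\mathcal X_a$ is below a fixed small constant, then (1.1)–(1.2) has a solution $F=F_a+\omega f$ on $[0,T]$. The function $f$ satisfies (3.2) and (3.3) with $\mathcal E_a,\mathcal X_a$. The solution is unique among solutions bounded by a Gaussian, and is nonnegative if $F(0)$ is.

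*Proof.* Put $f_a=(F_a-M)/\omega$. We must solve (3.1) with $g=g_a$ and
$$S=S_a+2\varepsilon^{-1}\Gamma(f_a,f)+\varepsilon^{-1}\Gamma(f,f).\tag{3.11}$$
Let $f,f'$ solve (3.1) with data of norms $(\mathcal E,\mathcal X)$ and $(\mathcal E',\mathcal X')$. Lemma 2(3) and Proposition 3 give two bounds.

- The source $\varepsilon^{-1}\Gamma(f_a,f)$ has $\mathcal E$-norm at most $Ch\mathcal E$ and $\mathcal X$-norm at most $Ch\mathcal X$.
- The source $\varepsilon^{-1}\Gamma(f,f')$ has $\mathcal E$-norm at most $C(\mathcal E\mathcal X\mathcal E'\mathcal X')^{1/2}$ and $\mathcal X$-norm at most $C\mathcal X\mathcal X'$.

So (3.11) defines a contraction on the sources $S$ of $\mathcal X$-norm at most $2\mathcal X_a$. At the fixed point, $\mathcal E\le\mathcal E_a+C(h+\mathcal X_a)\mathcal E$. This proves existence and the estimates.

Now let $H$ be the absolute difference of two solutions with Gaussian bounds and the same datum, or let $H=F_-$ when $F(0)\ge0$. In both cases the incoming flux of $H$ is at most its outgoing flux. Hence, for every $A\geq1$,
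$$\frac d{dt}\int H\le C_\varepsilon\int\langle v\rangle H\le C_\varepsilon A\int H+C_\varepsilon e^{-cA^2}.$$
Apply Gronwall's inequality and let $A\to\infty$. This gives $H=0$. ∎

## 4. Fluid expansions

### 4.1. The Chapman–Enskog problem

For a smooth field $U$, define $G_0=M$ and
$$G_j=\mathcal L^{-1}\Big(-(I-\mathcal P)DG_{j-1}+\sum_{i=1}^{j-1}Q(G_i,G_{j-i})\Big),\qquad\mathcal F[U]=\sum_{j=0}^6\varepsilon^jG_j .$$
Thus $G_1=G$. By induction, $G_j/\sqrt M$ is a finite sum of terms
$$c(U)\,\phi(V)\prod_i\partial_{t,x}^{\gamma_i}U,\qquad\phi\in\mathcal S,\quad|\gamma_i|\ge1,\quad\sum_i|\gamma_i|=j,\tag{4.1}$$
with $c$ smooth. The definition gives
$$D\mathcal F-\varepsilon^{-1}Q(\mathcal F,\mathcal F)=\mathcal PD\mathcal F+\varepsilon^6(I-\mathcal P)DG_6-\sum_{i,l\le6<i+l}\varepsilon^{i+l-1}Q(G_i,G_l).\tag{4.2}$$
Put
$$\Pi_j=\int(v-u)^{\otimes2}G_j\,dv,\qquad\mathsf q_j=\tfrac12\int(v-u)|v-u|^2G_j\,dv,\qquad(\Pi,\mathsf q)=\sum_{j=1}^6\varepsilon^{j-1}(\Pi_j,\mathsf q_j).$$
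In particular $\Pi_1=-\mu\sigma(u)$ and $\mathsf q_1=-\kappa\nabla\theta$. In the unknowns $(p,u,\theta)$, the equation $\mathcal PD\mathcal F=0$ reads
$$\begin{gathered}\dot p/p-\dot\theta/\theta+\operatorname{div}u=0,\qquad\rho\dot u+\nabla p+\varepsilon\operatorname{div}\Pi=0,\\ \tfrac52\rho\dot\theta-\dot p+\varepsilon(\operatorname{div}\mathsf q+\Pi:\nabla u)=0.\end{gathered}\tag{4.3}$$
On the boundary we impose $u\cdot n=0$ and
$$(\Pi n)_\tau=\chi\!\int_{v\cdot n>0}\!v_\tau\,\mathcal F\,v\cdot n\,dv,\qquad\mathsf q\cdot n=\chi\!\int_{v\cdot n>0}\!\Big(\frac{|v|^2}2-2-u\cdot v\Big)\mathcal F\,v\cdot n\,dv.\tag{4.4}$$
The fluxes of $1$, $v_\tau$ and $|v|^2/2$ emitted by $M_w$ are $1$, $0$ and $2$. These boundary conditions are therefore equivalent to
$$\int_{v\cdot n<0}(1,v_\tau,|v|^2)\,\mathcal B\mathcal F\,|v\cdot n|\,dv=0.\tag{4.5}$$
We call this the *CE problem*. Replacing $(\Pi,\mathsf q,\mathcal F)$ by $(\Pi_1,\mathsf q_1,M)$ gives the *NS problem*. It is exactly (1.4)–(1.5), because the two integrals in (4.4) then equal $Ju$ and $2J(\theta-1-|u|^2/4)$.

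### 4.2. Series solutions

We use viscous layer expansions of the type in [IS, GHW]. Near $\partial\Omega$, let $y$ be the nearest boundary point and $z=d/h$. A *series* is a formal sum
$$\sum_ih^i\big(a_i(t,x)+b_i(t,y,z)\big).$$
The *interior terms* $a_i$ are smooth. The *layer terms* $b_i$ are smooth and decay rapidly in $z\ge0$, with all derivatives. In any product containing a layer term, functions of $x$ are Taylor expanded in $d=hz$.

We turn a series into a function by truncating it and multiplying the layer terms by a fixed cutoff $\zeta(d)$, equal to $1$ near the boundary. By Taylor's formula, an identity between series then holds up to any prescribed power of $h$, in any prescribed $C^m$ norm, if the truncation order is large enough.

Call a series $U$ *admissible* if $U-U^0$ has interior part $O(h^2)$, layer part $O(h)$ in $(u_\tau,\theta)$, and layer part $O(h^2)$ in $(u\cdot e,p)$. For such $U$,
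$$\partial^\gamma U=O(h^{1-|\gamma|})\quad(|\gamma|\ge1),\qquad G_j/\sqrt M=O(h^{1-j})\quad(j\ge1).\tag{4.6}$$
Derivatives in $(t,y)$ do not change these orders.

For either problem, say that an admissible $U$ has *order* $m\ge1$ if:

- the residual of (4.3) has interior part $O(h^{m+1})$ and layer part $O(h^m)$;
- on the boundary, $u\cdot n=O(h^{m+1})$ and (4.4) holds up to $O(h^{m-1})$.

The Euler solution $U^0$ has order $1$.

**Lemma 5.** A series of order $m$ can be improved to order $m+1$ by adding layer terms $h^m(w,\vartheta)$ to $(u_\tau,\theta)$, layer terms $h^{m+1}(w_e,\pi)$ to $(u\cdot e,p)$, and an interior term $h^{m+1}U'$.

*Proof.* By (4.1) and (4.6), the addition changes $(\Pi_j,\mathsf q_j)$ by $O(h^{m-j})$. So the terms with $j\ge2$ change (4.3) by $O(h^{m+1})$ and (4.4) by $O(h^m)$. The right sides of (4.4) also change by $O(h^m)$. In products with layer terms, $u\cdot e=hz\,a(t,y)+O(h^2)$, where $a=\partial_d(u^0\cdot e)|_{d=0}$.

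To cancel the $h^m$ layer residual in the tangential momentum and temperature equations, and the $h^{m-1}$ residual in (4.4), we must therefore solve
$$\partial_tZ+\nabla_{u^0}Z+az\,\partial_zZ+\mathsf CZ-\mathsf D\,\partial_z^2Z=\text{given},\qquad\partial_zZ|_{z=0}=\text{given}.\tag{4.7}$$
Here $Z=(w,\vartheta)$, and $\nabla_{u^0}$ is the covariant derivative along $\partial\Omega$. The matrix $\mathsf C(t,y)$ is smooth, and $\mathsf D=\operatorname{diag}(\mu/\rho,\mu/\rho,2\kappa/(5\rho))$ is evaluated at $U^0(t,y)$.

Follow the flow of $u^0$ on $\partial\Omega$, and dilate $z$ by a factor depending on $(t,y)$. Then (4.7) becomes a family of Neumann problems for parabolic systems on a half-line, with coefficients independent of $z$ and smooth in the parameter $y$. For data vanishing in the past, these have smooth, rapidly decaying solutions.

The $h^m$ layer terms of the first equation and of the normal momentum equation now prescribe $\partial_zw_e$ and $\partial_z\pi$. We integrate them from $z=\infty$.

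Finally, cancelling the $h^{m+1}$ terms of the interior residual and of $u\cdot n$ gives the Euler system for $U'$, linearized at $U^0$, with a given source and given $u'\cdot n$. This is a symmetrizable hyperbolic system. Its boundary condition is maximal nonnegative, and its boundary matrix has constant rank on $\partial\Omega$. Such a system has a $C^\infty$ solution for $C^\infty$ data vanishing in the past [Se]. The term $h^{m+1}U'$ changes the layer residual and (4.4) only by $O(h^{m+1})$.

To obtain data vanishing in the past, extend the coefficients to $t\ge-1$, keeping $\rho^0,\theta^0>0$ and $u^0\cdot n=0$. Extend the data by a fixed linear operator so that they vanish near $t=-1$. ∎

All coefficients constructed in this way are polynomials in $\chi$, so the bounds are uniform for $\chi\le\chi_0$.

In case (I) we instead take zero data at $t=0$. By finite propagation speed and induction, for small $t$ the layer terms vanish and the interior corrections vanish near the wall. All compatibility conditions then hold.

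**Proposition 6.** There are admissible series $U^{NS}$ and $U^{CE}$ solving the two problems, with the following properties.

1. $U^{CE}-U^{NS}$ has layer part $O(h^3)$ and interior part $O(h^4)$.
2. For both series, $G_2/\sqrt M=h^{-1}g_2(t,y,z,V)+O(1)$, where $g_2$ is a layer term that is even in $V_3:=V\cdot e$.
3. If $U^0$ violates (1.5), then $g_2\not\equiv0$.

*Proof.* Iterating Lemma 5 gives $U^{NS}$. Let $h(w,\vartheta)$ be its first layer term. The layer term of order $h^0$ in $G_1/\sqrt M$ is
$$g_1=-c(U^0)\,L_0^{-1}(I-P_0)\Big[V_3\Big(\frac{V\cdot\partial_zw}{\sqrt{\theta^0}}+\frac{|V|^2\partial_z\vartheta}{2\theta^0}\Big)\sqrt{M_0}\Big],\qquad c(U^0)>0 .$$
It is odd in $V_3$. The only term of order $h^{-1}$ in $G_2$ comes from the normal derivative of $g_1$. Hence
$$g_2=-(\rho^0)^{-1}L_0^{-1}(I-P_0)(V_3\partial_zg_1),$$
which is even.

Suppose $g_2\equiv0$. Then $V_3\partial_zg_1$ lies in $\ker L_0$, is even, and vanishes on $V_3=0$, so it is zero. Thus $g_1=0$ and $\partial_z(w,\vartheta)=0$. But the Neumann datum in (4.7) for $m=1$ is, up to nonzero factors, the defect of $U^0$ in (1.5). This proves (3).

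Now insert $U^{NS}$ into the CE problem. Write $h^{-1}(\Pi^*,\mathsf q^*)$ for the leading part of $(\Pi_2,\mathsf q_2)$. By parity, $(\Pi^*e)_\tau=0$ and $\mathsf q^*\cdot e=0$. Therefore (4.4) holds up to $O(h^2)$. The interior residual is $O(h^4)$. The layer residual is $O(h^3)$, except for the term $h^2\partial_z(e\cdot\Pi^*e)$ in the normal momentum equation.

Adding $-h^3\,e\cdot\Pi^*e$ to $p$ removes that term and gives a series of order $3$. Iterating Lemma 5 from $m=3$ gives $U^{CE}$ and (1). These corrections do not change $g_2$. ∎

## 5. The exact Navier–Stokes solution

Let $U$ be a truncation of $U^{NS}$. It satisfies $u\cdot n=0$ exactly. Add to $(u_\tau,\theta)$ a term $d\,\zeta(d)\,b(t,y)$, with $b$ of high order in $h$, so that (1.5) holds exactly. In case (I), $b(0,\cdot)=0$. For any given $N$, we can arrange that the residual of (1.4) is $O(\varepsilon^N)$ in $C^1$. Also $\|U\|_{C^1}+\varepsilon\|U\|_{C^2}\le C$.

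**Proposition 7.** For large $N$, problem (1.4)–(1.5) has a solution $U^\varepsilon$ with $U^\varepsilon(0)=U(0)$, $\rho^\varepsilon\in W^{1,6}(\mathcal O)$, $(u^\varepsilon,\theta^\varepsilon)\in W_6^{2,1}(\mathcal O)$, and
$$|U^\varepsilon-U|+|\nabla(u^\varepsilon-u,\theta^\varepsilon-\theta)|\le C\varepsilon^5 .$$

*Proof.* Let $Y=(\varrho,w,\vartheta)$ be the perturbation of $(\log\rho,u,\theta)$, and $Z=(w,\vartheta)$. We work in the space of $Y$ with $Y(0)=0$ and $w\cdot n=0$, with norm
$$\|Y\|_*=\|\varrho\|_{W^{1,6}(\mathcal O)}+\|Z\|_{W_6^{2,1}(\mathcal O)}.$$
The map $Y\mapsto(Y,\nabla Z)$ is compact from this space to $C(\overline{\mathcal O})$.

Given $\tilde Y$ with $\|\tilde Y\|_*\le1$, consider the linearized system
$$\begin{aligned}\partial_t\varrho+(u+\tilde w)\cdot\nabla\varrho+\operatorname{div}w&=-w\cdot\nabla\log\rho+f_1,\\ \dot w+\theta\nabla\varrho+\nabla\vartheta-\varepsilon\tfrac\mu\rho\operatorname{div}\sigma(w)&=l_2+f_2,\\ \tfrac32\dot\vartheta+\theta\operatorname{div}w-\varepsilon\tfrac\kappa\rho\Delta\vartheta&=l_3+f_3,\\ \big((\sigma(w)n)_\tau,\ \partial_n\vartheta\big)&=\mathsf HY+f_4\quad\text{on }\partial\Omega.\end{aligned}\tag{5.1}$$
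The remaining linear terms satisfy $|l_2|+|l_3|\le C(|Y|+\varepsilon|\nabla Z|)$, and $\mathsf H$ is bounded in $C^1(\overline{\mathcal O})$. Assume $f_4(0)=0$ and put
$$[f]=\|f_1\|_{L^6_tW^{1,6}_x}+\|(f_2,f_3)\|_{L^6(\mathcal O)}+\|f_4\|_{W^{1,6}(\mathcal O)}.$$
For fixed $\varepsilon$, (5.1) is uniquely solvable: solving the transport equation and the parabolic system alternately is a contraction on short time intervals. We claim that
$$\|Y\|_*\le C\varepsilon^{-K}[f],\tag{5.2}$$
with an exponent $K$ independent of $N$. The value of $K$ may increase during the proof.

*Step 1: the density.* We use an effective velocity, as in [H]. Let $s\in\{2,6\}$. Let $\mathbb Q$ be the Helmholtz projection onto gradients, which is bounded on $L^s$ and $W^{1,s}$.

Since $w\cdot n=0$, the vector $(\sigma(w)n)_\tau-\operatorname{curl}w\times n$ is a smooth matrix times $w$. So $\operatorname{curl}w$ has the same tangential trace as a field $\mathsf g$ with $\|\mathsf g\|_{W^{1,s}}\le C\|(Y,f_4)\|_{W^{1,s}}$. Integration by parts gives $\mathbb Q\operatorname{curl}\operatorname{curl}w=\mathbb Q\operatorname{curl}\mathsf g$.

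Multiply the second equation by $\rho/\mu$, apply $\mathbb Q$, and use $\operatorname{div}\sigma(w)=\frac43\nabla\operatorname{div}w-\operatorname{curl}\operatorname{curl}w$. This gives
$$\tfrac43\varepsilon\nabla\operatorname{div}w=\partial_t\mathbb Q\big(\tfrac\rho\mu w\big)+\tfrac{\rho\theta}\mu\nabla\varrho+\mathcal R,$$
$$\|\mathcal R\|_{L^s}\le C\|(Y,\nabla Z,\varepsilon\nabla\varrho,f_2,f_4,\nabla f_4)\|_{L^s}.$$
Insert this into the gradient of the first equation. Then $\mathsf z=\varepsilon\nabla\varrho+\frac34\mathbb Q(\rho w/\mu)$ satisfies
$$\partial_t\mathsf z+(u+\tilde w)\cdot\nabla\mathsf z+\frac{3\rho\theta}{4\mu\varepsilon}\mathsf z=\mathcal R',$$
$$\|\mathcal R'\|_{L^s}\le C\|(\varepsilon^{-1}Y,\nabla Z,\mathsf z,\nabla f_1,f_2,f_4,\nabla f_4)\|_{L^s}.$$
The damping rate is at least $c/\varepsilon$. Hence, in the norm of $L^s((0,t)\times\Omega)$ for any $t\le T$,
$$\varepsilon\|\nabla\varrho\|\le C\big(\|Y\|+\varepsilon\|\nabla Z\|+[f]\big).\tag{5.3}$$

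*Step 2: the energy.* Multiply the equations by $\theta\varrho$, $w$ and $\vartheta/\theta$. The first-order coupling terms cancel up to $O(\|Y\|_{L^2}^2)$. For tangent fields,
$$\tfrac12\|\sigma(w)\|_{L^2}^2=\|\nabla w\|_{L^2}^2+\tfrac13\|\operatorname{div}w\|_{L^2}^2+O(\|w\|_{L^2(\partial\Omega)}^2).$$
By the trace inequality, all boundary terms are at most $C\varepsilon\|Y\|_{L^2}\|Y\|_{H^1}+C\|f_4\|_{H^1}^2$. Therefore
$$\|Y(t)\|_{L^2}^2+c\varepsilon\int_0^t\|\nabla Z\|_{L^2}^2\le C\int_0^t\big(\|Y\|_{L^2}^2+\varepsilon^2\|\nabla Y\|_{L^2}^2\big)+C[f]^2 .$$
Now (5.3) with $s=2$ and Gronwall's inequality give $\|Y\|_{L^2(\mathcal O)}\le C[f]$.

*Step 3: maximal regularity.* The heat equation with Neumann conditions and the Lamé system with slip conditions have maximal $L^6$ regularity [So]. That is, for zero initial data, the $W_6^{2,1}$ norm of the solution is bounded by the $L^6$ norm of the source and the $W_6^{1,1/2}(\mathcal O)$ norm of an extension of the compatible boundary datum.

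Take a fine partition of unity in $t$, independent of $\varepsilon$. On each piece, freeze the diffusion coefficients at their values for $U^0(t_i,\cdot)$, and apply this theorem in the time variable $\varepsilon t$. The error from freezing is absorbed, and the change of time costs a fixed power of $\varepsilon$. Using also (5.3) with $s=6$, and the first equation for $\partial_t\varrho$, we obtain
$$\|Y\|_*\le C\varepsilon^{-K}\big(\|\varrho\|_{L^6}+\|Z\|_{W_6^{1,1/2}}+[f]\big)\le C\varepsilon^{-K}\big(\|Y\|_*^{5/6}\|Y\|_{L^2}^{1/6}+[f]\big).$$
Young's inequality and Step 2 prove (5.2).

*Step 4: the nonlinear problem.* It is (5.1) with $\tilde Y=Y$, where $f=f(\tilde Y)$ consists of the residual and the terms at least quadratic in $\tilde Y$. The component $f_1$ contains only the residual. Since $W^{1,6}(\mathcal O)$ is an algebra and $\tilde Y,\nabla\tilde Z$ are bounded,
$$[f]\le C(\varepsilon^N+\|\tilde Y\|_*^2).$$
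Take $N=2K+10$. By (5.2), the map $\tilde Y\mapsto Y$ preserves the ball of radius $\varepsilon^{K+5}$. It is weakly continuous there, by the compact embedding and uniqueness for (5.1). The Schauder–Tychonoff theorem gives a fixed point. ∎

## 6. The Knudsen layer

Consider the half-space problem
$$V_3\partial_\eta\Phi+L_0\Phi=S\quad(\eta>0),\qquad\Phi(0,V)-\Phi(0,RV)=b(V)\quad(V_3>0),\tag{6.1}$$
under the conditions
$$P_0S=0,\qquad\int_{V_3>0}V_3\,(1,V_1,V_2,|V|^2)\sqrt{M_0}\,b\,dV=0.\tag{6.2}$$
We use the following theorem, due to Golse, Perthame and Sulem [GPS] and, in this weighted $L^\infty$ form, to Huang, Jiang and Wang [HJW].

*Let $N\ge3$ and $c'>0$. If (6.2) holds, $|b|\le\langle V\rangle^{-N}$ and $|S|\le e^{-c'\eta}\langle V\rangle^{-N}$, then (6.1) has a unique exponentially decaying solution. It satisfies $|\Phi|\le Ce^{-c\eta}\langle V\rangle^{-N}$, with $c,C>0$ depending only on $N$ and $c'$.*

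Below, $\mathsf E$ denotes $Ce^{-c\eta}\langle V\rangle^{-N}$, where $N$ can be taken as large as we wish.

**Lemma 8.** Let $S=0$. Let $b$ satisfy (6.2), with $b$ and $\nabla b$ rapidly decaying. Then
$$|\Phi|+(\eta+|V_3|)\big(|\partial_\eta\Phi|+|\nabla_V\Phi|\big)\le\mathsf E .$$

*Proof.* The equation gives $|V_3\partial_\eta\Phi|\le\mathsf E$. For $a$ near $1$, the difference $\Phi(a\eta,V)-\Phi(\eta,V)$ solves (6.1) with zero boundary datum and source $(1-a)L_0\Phi(a\eta)$. It is therefore bounded by $|a-1|\mathsf E$, and so $|\eta\partial_\eta\Phi|\le\mathsf E$.

Put $\Xi=K_0\Phi$. By (2.1) and $(\eta+|V_3'|)^{-1}\le\eta^{-1/2}|V_3'|^{-1/2}$,
$$|\Xi|+|\nabla_V\Xi|+\eta^{1/2}|\partial_\eta\Xi|\le\mathsf E .$$
Extend $\Xi$ by $\Xi(-\eta,V)=\Xi(\eta,RV)$. Then
$$\Phi(\eta,V)=1_{V_3>0}\,e^{-\nu_0\eta/V_3}b(V)+\int_0^\infty e^{-\nu_0s}\,\Xi(\eta-sV_3,V)\,ds.\tag{6.3}$$
For $\eta>0$ this is continuous across $V_3=0$. Differentiate it in $V$. Apart from terms bounded by $\mathsf E$, there are two contributions.

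The first term of (6.3) and the jump of $\Xi$ at $0$ give at most
$$C\langle V\rangle^{-N}1_{V_3>0}\,\eta V_3^{-2}e^{-\nu_0\eta/V_3}\le\mathsf E/(\eta+|V_3|).$$
The derivative $\partial_\eta\Xi$ gives at most
$$\mathsf E\int_0^\infty e^{-cs}|\eta-sV_3|^{-1/2}\,ds\le\mathsf E\,(\eta+|V_3|)^{-1/2}.$$
In both we used $\nu_0\ge c(1+|V_3|)$ to keep the decay in $\eta$. ∎

### 6.1. Construction

Let $U_a$ be a truncation of $U^{CE}$ of high order. It satisfies (2.3). From now on $M,\omega,V,P$ and $\mathcal F$ refer to $U_a$. By (4.2) and (4.6),
$$|D\mathcal F-\varepsilon^{-1}Q(\mathcal F,\mathcal F)|\le C\varepsilon^3\langle v\rangle^{-N}\sqrt M.\tag{6.4}$$
Put $\bar\alpha=\alpha+\varepsilon^2$. On the boundary define the following functions of $(t,y,V)$:
$$b=-\mathcal B\mathcal F/\sqrt M,\qquad b^o=-\big(\mathcal F(v)-\mathcal F(Rv)\big)/\sqrt M .$$
The function $b^o$ is defined for all $V$, and is smooth and odd in $V_3$. We claim that
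$$b^o=O(\bar\alpha),\qquad b-b^o=O(\alpha),\tag{6.5}$$
with rapid decay in $V$, and likewise for their first derivatives in $(t,y,V)$.

The second bound follows from (1.2) and (2.3). By Proposition 6(2) and (4.6), the odd part of $\sum_{j\ge2}\varepsilon^jG_j$ is $O(\varepsilon^2)$. The left sides of (4.4) depend only on odd parts. So (4.4) implies that $(\sigma(u)n)_\tau$ and $\partial_n\theta$ are $O(\chi+\varepsilon)$. By (1.3), the odd part of $\varepsilon G_1$ is then $O(\bar\alpha)$. This proves (6.5).

Express $V$ in a local orthonormal frame with third vector $e$. The construction below does not depend on the frame. By (4.5), the moments of $b$ in (6.2) are $O(\varepsilon^{10})$. Let $b'=O(\varepsilon^{10})$ be the element of $V_3\operatorname{span}\{1,V_1,V_2,|V|^2\}\sqrt{M_0}$ with the same moments.

Solve (6.1) with $S=0$ and datum $b-b'$, add $\frac12b'e^{-\eta}$, and call the result $\Phi(t,y,\eta,V)$. It has boundary datum $b$ and solves the homogeneous equation up to $\varepsilon^{10}\mathsf E$. It satisfies Lemma 8 with the factor $\bar\alpha$. By linearity, $|\partial_{t,y}\Phi|\le\bar\alpha\mathsf E$.

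Now cut off the singularity at $\eta=V_3=0$. Take $\delta=\varepsilon$ if $\alpha=0$, and $\delta=\varepsilon^2$ if $\alpha>0$. Let $\psi=\psi_0(\eta/\delta,V_3/\delta)$, where $\psi_0$ is a smooth radial cutoff supported in the unit disk and equal to $1$ near $0$. Define
$$\Phi^\delta=(1-\psi)\Phi+\tfrac12\psi\,b^o,\qquad F^K=\zeta(d)\sqrt M\;\Phi^\delta\Big(t,y,\frac{\rho d}\varepsilon,V\Big),\qquad F_a=\mathcal F+F^K .$$
Here $\rho$, $M$ and $V$ are evaluated at $(t,x)$. The function $F_a$ satisfies the pointwise hypothesis of Theorem 4. In case (I), $b=0$ at $t=0$, so $F^K(0)=0$.

### 6.2. The residual

**Proposition 9.** The data $(0,S_a,g_a)$ satisfy $\mathcal E\le C\varepsilon^{3/4}\bar\alpha$ and $\mathcal X\le C\varepsilon^{1/4}$. If $\alpha=0$, then $g_a=0$ and $\mathcal X\le C\varepsilon^{5/4}$.

*Proof. The boundary.* At $\eta=0$ we have $\Phi^\delta(V)-\Phi^\delta(RV)=b+\psi(b^o-b)$. Hence
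$$|g_a|\le C\alpha(\psi+\bar\alpha)\langle v\rangle^{-N}.$$
This vanishes if $\alpha=0$. If $\alpha>0$, it contributes at most $Ch^{-1/2}\alpha(\delta^{1/2}+\bar\alpha)\le C\varepsilon^{3/4}\alpha$ to $\mathcal E$. It contributes at most $C\varepsilon^{1/4}$ to $\mathcal N$, because $W\ge c\varepsilon^{-1/4}\langle v\rangle^{-k}$ on the support of $\psi$.

*The interior.* The residual of $F_a$ is the sum of the residual in (6.4) and
$$(DF^K+\varepsilon^{-1}\mathcal LF^K)-\varepsilon^{-1}Q\big(2(\mathcal F-M)+F^K,\,F^K\big).$$
The last term is bounded by $\bar\alpha\mathsf E\sqrt M$. Since $|u\cdot e|\le Cd$, the variable $\eta=\rho d/\varepsilon$ satisfies
$$D\eta=\varepsilon^{-1}\rho\sqrt\theta\,V_3+O(\eta\langle v\rangle).$$
By Lemma 8,
$$\frac{DF^K+\varepsilon^{-1}\mathcal LF^K}{\sqrt M}=\zeta\,\frac{\rho\sqrt\theta}\varepsilon(V_3\partial_\eta+L_0)\Phi^\delta+\zeta\,DV\cdot\nabla_V\Phi^\delta+O(\bar\alpha\mathsf E).\tag{6.6}$$
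Here $DV$, which includes the rotation of the frame, is a quadratic polynomial in $V$ with bounded coefficients.

The function $\Phi^\delta-\Phi$ is supported in $\mathcal Z=\{\eta,|V_3|\le\delta\}$. Both it and its image under $V_3\partial_\eta$ are bounded by $\bar\alpha\mathsf E$. Its image under $K_0$ is bounded by $\delta\bar\alpha\mathsf E$. So the first term on the right of (6.6) is at most $\varepsilon^{-1}(1_{\mathcal Z}+\delta)\bar\alpha\mathsf E$. Since $\delta\le\varepsilon$, Lemma 8 gives
$$|S_a|\le C\varepsilon^3\langle v\rangle^{-N}+\frac{\bar\alpha\,\mathsf E}{\delta+\eta+|V_3|},\qquad|PS_a|_2\le C\varepsilon^3+C\bar\alpha e^{-c\eta}.$$
For the second bound, the term with $1_{\mathcal Z}$ gains a factor $\delta$ on integration in $V$. The term with $\nabla_V\Phi^\delta$ is integrated by parts, using $|\nabla_v(\sqrt M/\omega)|\le C\langle v\rangle$.

The layer has width $\varepsilon$, and $\varsigma^{-1}\le Ch^{1/2}(1+\eta)$. Consequently
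$$h\|S_a\|_T\le C\varepsilon^3+C\varepsilon|\log\varepsilon|^{1/2}\bar\alpha,\qquad\|\varsigma^{-1}PS_a\|_T\le C\varepsilon^3+C\varepsilon^{3/4}\bar\alpha .$$
If $\alpha=0$, then $\varepsilon\|S_a\|_W\le C\varepsilon^2$. If $\alpha>0$, then $d+|v\cdot e|\le C(\eta+|V_3|)$ gives
$$\varepsilon\|S_a\|_W\le C\varepsilon^4+C\varepsilon\bar\alpha\sup_{s\ge0}\frac{(\varepsilon+s)^{1/4}}{\varepsilon^2+s}\le C\varepsilon^{1/4}.\qquad∎$$

## 7. Proof of Theorem 1

**(a)** This follows from Proposition 7 and the admissibility of $U^{NS}$.

**(b)** By Propositions 6 and 7,
$$|U_a-U^\varepsilon|\le Ch^3\langle d/h\rangle^{-1},\qquad|\nabla(u_a-u^\varepsilon,\theta_a-\theta^\varepsilon)|\le Ch^2 .$$
By Lemma 2(1), the weights $\omega[U]$ are comparable for all $U$ on the segment between $U_a$ and $U^\varepsilon$. In particular, $F^K$ satisfies the stated bound. Using (1.3), (4.6) and Proposition 6(2), we get
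$$\mathcal F-M^\varepsilon-\varepsilon G^\varepsilon=(M-M^\varepsilon)+h^3\zeta g_2\sqrt M+O\big(h^4\langle v\rangle^{-N}\omega\big).\tag{7.1}$$
The right side is at most $Ch^3\langle d/h\rangle^{-1}\langle v\rangle^{-N}\omega$. So $f=(F-F_a)/\omega$ satisfies, at each time,
$$\big\|r\,\omega^\varepsilon/\omega-f\big\|\le C\varepsilon^{7/4},\qquad\big\|r\,\omega^\varepsilon/\omega-f\big\|_W\le C\varepsilon^{3/2}.\tag{7.2}$$
By Proposition 9,
$$\mathcal E_a\le C(\|r(0)\|+\varepsilon^{7/4}),\qquad\mathcal X_a\le C(\delta_0+\varepsilon^{1/4}).$$
Theorem 4 and (7.2) prove (b).

**(c)** Suppose $|H|\le C\varepsilon M^{7/8}$. Where $\frac12M+H<0$ we have $M^{1/8}\le C\varepsilon$. Hence
$$(\tfrac12M+H)_-\le C\varepsilon^3M^{5/8}.\tag{7.3}$$
Apply this to $M^\varepsilon$ and $H=\varepsilon G^\varepsilon$. The set where $\frac12M^\varepsilon+F^K<0$ lies in $\{|v|\ge A_\varepsilon\}$, with $A_\varepsilon\to\infty$. So the first datum in (c) satisfies
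$$|r(0)|\le C\varepsilon^3(M^\varepsilon)^{1/8}+1_{|v|\ge A_\varepsilon}|F^K(0)|/\omega^\varepsilon .$$
This gives $\delta_0\to0$. It also gives $\|r(0)\|\le C\varepsilon^{5/2}$ when $\alpha=0$ or $F^K(0)=0$.

If $\alpha=0$, take instead $F(0)=(F_a(0))_+$. Now $b$ is $O(\varepsilon^2)$ in $\mathcal S$. Formula (6.3) and the implication (2.2), applied to $\sup_\eta|\Phi|$, show that $|F_a-M|\le C\varepsilon M^{7/8}$. By (7.3), $f_0=O(\varepsilon^3)$ in both norms. Proposition 9 then gives $\mathcal X_a\le C\varepsilon^{5/4}$. Theorem 4 and (7.2) yield both stated bounds.

**(d)** For every solution in (b), Theorem 4 gives $\|f^\perp\|_T\le Ch\mathcal E_a\le C\varepsilon^2$. The term $(M-M^\varepsilon)/\omega$ lies in the range of $P$ up to $O(\varepsilon^3)$, by Taylor's formula in $U$. Applying $I-P$ to $r\omega^\varepsilon/\omega$ and using (7.1), we obtain
$$\big\|(r\,\omega^\varepsilon/\omega)^\perp-h^3\zeta\,g_2(t,y,d/h,V)\big\|_T\le C\varepsilon^2 .$$
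By Proposition 6(3), $g_2\not\equiv0$. Hence $\|h^3\zeta g_2\|_T\ge ch^{7/2}=c\,\varepsilon^{7/4}$, and (d) follows. ∎
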